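\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rp}[1]{\mathbb{RP}^{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\wri}{wr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Crossing numbers and the Jones polynomial of null homologous links in $\mathbb{RP}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jones polynomial of a null homologous link in $\rp{3}$ has an integral part and a half-integral part. Boyle and Spyropoulos conjectured two inequalities between the breadths of these parts and two refinements of the crossing number, one of which would imply that the Jones polynomial detects the unknot. We interpret the two refinements geometrically and show that both inequalities fail by arbitrarily large amounts. We then compute the breadths for every connected adequate diagram of a non-local link, and prove a sharp upper bound for all non-split, non-local links.
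\end{abstract}

\maketitle

\section{Introduction}

In \cite{Dro}, Drobotukhina defined a Jones polynomial $J_L(t)$ for links in $\rp{3}$, and extended to this setting the theorem of Kauffman, Murasugi and Thistlethwaite \cite{Kau,Mur,Thi} on alternating diagrams. When $L$ is null homologous, we have $J_L=J_L^{\Re}+J_L^{\Im}$, where the two summands collect the integral and the half-integral powers of $t$. A corresponding splitting of the states of a diagram appears in the work of Chen \cite{Chen}. In \cite{BS}, Boyle and Spyropoulos expressed each part $J_L^\ep$, $\ep\in\{\Re,\Im\}$, in terms of one of the two Tait graphs of a diagram $D$. Let $\alpha_\ep(D)$ be the least number of edges whose removal leaves this graph without one-sided cycles. Write $c$ for the crossing number, and $\br$ for the difference between the highest and the lowest exponent of $t$. A link is \textbf{local} if it lies in a ball. For a reduced alternating diagram of a non-split, non-local link, they proved that
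\begin{equation}\label{eq:alt}
\br J_L^\ep=c(D)-\alpha_\ep(D).
\end{equation}
To go beyond alternating links, they introduced the \textbf{projective crossing number} and the \textbf{local crossing number}
\[
\alpha_\ep(L)=\min_D\alpha_\ep(D),\qquad \beta_\ep(L)=\min_D\big(c(D)-\alpha_\ep(D)\big),
\]
where $D$ runs over all diagrams of $L$. They conjectured \cite[Conjecture 1.1]{BS} that every null homologous link satisfies
\begin{align}
\br J_L-\br J_L^\ep+\tfrac12&\le\alpha_\ep(L),\label{eq:C1}\\
\br J_L^\ep&\ge\beta_\ep(L).\label{eq:C2}
\end{align}
If $L$ is local, then \eqref{eq:C2} is asserted only for knots and for $\ep=\Re$. They showed that this case implies that the Jones polynomial detects the unknot.

The first half of this paper settles the conjecture in the negative. The main step is to find what $\alpha_\ep$ and $\beta_\ep$ measure. Let $w(L)$ be the least number of points in which a diagram of $L$ meets a one-sided simple closed curve, transversely and away from the crossings. Put $\ep_0=\Re$ if $L$ has an odd number of components, and $\ep_0=\Im$ otherwise.

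\begin{theorem}\label{thm:A}
Suppose $L\subset\rp{3}$ is null homologous.
\begin{enumerate}
\item If $L$ is not local, then $\alpha_\Re(L)=\alpha_\Im(L)=w(L)/2$.
\item If every component of $L$ is null homologous, and $L'\subset S^3$ consists of one lift of each component, then $\beta_{\ep_0}(L)\ge c(L')$. If $L$ is local, then $\beta_{\ep_0}(L)$ equals the crossing number of $L$ as a link in $S^3$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:B}
Both conjectured inequalities are false.
\begin{enumerate}
\item For each $n\ge 2$ there are a non-local alternating link and an $\ep$ for which the left side of \eqref{eq:C1} is $n$ and the right side is $1$. The link is a knot when $n$ is even.
\item Inequality \eqref{eq:C2} fails for every prime non-alternating knot in $S^3$, regarded as a local knot. Moreover, there is a sequence of local knots with the same Jones polynomial along which $\beta_\Re\to\infty$, and there is also such a sequence of non-local knots.
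\end{enumerate}
\end{theorem}

In particular, no function of the Jones polynomial bounds $\beta_\Re$ from above. This closes the proposed route to unknot detection, but says nothing about that problem itself.

The second half of the paper describes what is true for non-alternating links. Following Lickorish and Thistlethwaite \cite{LT}, call a diagram \textbf{adequate} if no change of a single smoothing in the all-$A$ state or in the all-$B$ state increases the number of circles. Proposition \ref{prop:adequate} gives an exact formula for $\br J_L^\ep$ in terms of an adequate diagram, which extends \eqref{eq:alt}. It shows that \eqref{eq:C1} survives as a statement about such diagrams. As for $\beta_\ep$, Boyle and Spyropoulos observed that the inequality $\br J_L^\ep\le\beta_\ep(L)$ fails for a link with four crossings. We determine the best bound in this direction.

\begin{theorem}\label{thm:C}
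Suppose $L\subset\rp{3}$ is null homologous and not local, and let $\ep\in\{\Re,\Im\}$.
\begin{enumerate}
\item Every connected adequate diagram $D$ of $L$ satisfies $\br J_L-\br J_L^\ep+\frac12\le\alpha_\ep(D)$.
\item If $L$ is non-split, then $\br J_L^\ep\le\max\{0,\,2\beta_\ep(L)-1\}$. Equality occurs for every value of $\beta_\ep(L)$.
\end{enumerate}
\end{theorem}

We do not decide whether part (1) holds for all diagrams of minimal crossing number.

The paper is arranged as follows. Section \ref{sec:states} fixes the definitions. We compute $\alpha_\ep$ in Section \ref{sec:alpha}, bound $\beta_\ep$ by lifting diagrams to $S^2$ in Section \ref{sec:beta}, and prove Theorem \ref{thm:B} in Section \ref{sec:examples}. In Section \ref{sec:upper} we bound the breadth of $J_L^\ep$ in terms of the signed Tait graph. Section \ref{sec:adequate} shows that this bound is attained by adequate diagrams, and Section \ref{sec:sharp} completes the proof of Theorem \ref{thm:C}.

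\section{The projective and local crossing numbers}

All links below are oriented and null homologous. The complement of a point in $\rp{3}$ is a twisted interval bundle over $\rp{2}$, and we draw diagrams in $\rp{2}$. The orientation of $\rp{3}$ determines the sign of each crossing, as well as its $A$- and $B$-smoothings. A closed curve in $\rp{2}$ is \textbf{one-sided} if it is nonzero in $H_1(\rp{2};\Z/2)$, and \textbf{two-sided} otherwise. A link is \textbf{split} if some embedded $2$-sphere separates it. We put $\br 0=0$.

\subsection{States and Tait graphs}\label{sec:states}

Let $D$ be a diagram of $L$, with writhe $\wri(D)$. For a state $s$ of $D$, let $a(s)$ and $b(s)$ be the numbers of $A$- and $B$-smoothings, and let $|s|$ be the number of circles. With $\delta=-A^2-A^{-2}$, Drobotukhina's invariant is
\[
J_L(t)=(-A)^{-3\wri(D)}\langle D\rangle\big|_{A=t^{-1/4}},\qquad
\langle D\rangle=\sum_s A^{a(s)-b(s)}\delta^{|s|-1}.
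\]
For a local link this is the usual Jones polynomial, so one of its two parts vanishes.

Since $L$ is null homologous, the regions of $D$ have a checkerboard coloring. Choose one of the two colors. For a set $E$ of crossings, let $F_E\subset\rp{2}$ be the surface obtained by joining the regions of this color with a band at each crossing of $E$. Its boundary is a state $s_E$, and every state arises from exactly one $E$.

The circles of $s_E$ are two-sided, so they bound disks. Hence one of the pieces into which they cut $\rp{2}$ is a punctured projective plane, and all the others are planar. Put $g(E)=1$ if the non-orientable piece lies in $F_E$, and $g(E)=0$ if it has the other color. If $F_E$ has $k(E)$ components, then counting Euler characteristics gives
\begin{equation}\label{eq:circles}
|s_E|=2k(E)-\chi(F_\emptyset)+|E|-g(E).
\end{equation}

The following lemma is a form of the parity of states used in \cite{Chen} and in \cite{BS}.

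\begin{lemma}\label{lem:parity}
The states with $g(E)=0$ contribute only to one of $J_L^\Re$, $J_L^\Im$, and the states with $g(E)=1$ contribute only to the other.
\end{lemma}

\begin{proof}
Every exponent of $A$ which $s_E$ contributes to $J_L$ is congruent mod $4$ to
\[
-3\wri(D)+a(s_E)-b(s_E)+2(|s_E|-1).
\]
This number is even, because $\wri(D)$ and $a-b$ both have the parity of $c(D)$. Changing one smoothing changes $a-b$ by $\pm2$, so $a(s_E)-b(s_E)-2|E|$ is constant mod $4$. By \eqref{eq:circles}, the displayed number is therefore congruent to $2g(E)$ plus a constant. Since $t=A^{-4}$, the lemma follows.
\end{proof}

Exchanging the colors exchanges the two values of $g$ on each state. So for each $\ep$ there is exactly one color, the \textbf{$\ep$-color}, for which the states with $g=0$ contribute to $J_L^\ep$. Let $G_\ep\subset\rp{2}$ be the Tait graph with a vertex in each region of the $\ep$-color and an edge through each crossing.

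\begin{definition}
Use the $\ep$-color. A set $E$ of crossings is \textbf{local} if $g(E)=0$. If the empty set is local, we let $\beta_\ep(D)$ be the largest size of a local set, and put $\alpha_\ep(D)=c(D)-\beta_\ep(D)$.
\end{definition}

The empty set is local exactly when no region of the $\ep$-color contains a one-sided curve. In that case $E$ is local if and only if the corresponding edges of $G_\ep$ contain no one-sided cycle, so our definition agrees with that of \cite{BS}.

This condition holds in all the cases we need. If some region contains a one-sided curve, then it contains a simple one, whose complement is a disk containing $D$, and so $L$ is local. Thus the condition holds for both colors when $L$ is not local. For local links and $\ep=\ep_0$, it will follow from Proposition \ref{prop:beta}.

\subsection{The projective crossing number}\label{sec:alpha}

The next proposition is Theorem \ref{thm:A}(1).

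\begin{proposition}\label{prop:alpha}
If $L$ is not local, then $\alpha_\ep(L)=w(L)/2$ for both values of $\ep$.
\end{proposition}

\begin{proof}
Let $D$ be a diagram of $L$, and let $E$ be a local set of size $\beta_\ep(D)$. The non-orientable piece of the state $s_E$ has the color opposite to $\ep$. The pieces of that color are formed by joining regions at the $\alpha_\ep(D)$ crossings outside $E$. No single region contains a one-sided curve, so the edges of the other Tait graph at these crossings contain a one-sided cycle. This cycle is a simple closed curve which meets $D$ only at crossings, and at no more than $\alpha_\ep(D)$ of them. Pushing it off each of these crossings creates two intersection points. Hence $w(L)\le2\alpha_\ep(D)$.

Conversely, choose a diagram $D$ and a one-sided simple closed curve $\ell$ which meets it in $w=w(L)$ points. These points cut $\ell$ into arcs of alternating colors, so there are $w/2$ disjoint arcs of the $\ep$-color. Along each of them, push the strand at one end over the strand at the other end by a second Reidemeister move. Call the new diagram $D_1$, and color it so that it agrees with $D$ away from the moves.

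The $\ep$-color of $D$ is also the $\ep$-color of $D_1$. Indeed, extend a state of $D$ by smoothing each new pair of crossings so as to undo the move. This uses one $A$-smoothing and one $B$-smoothing for each pair. The colored surfaces are unchanged up to isotopy, and so are $a-b$ and the writhe.

At each new crossing, the two corners which do not have the $\ep$-color lead to the two neighboring arcs of $\ell$. We can therefore replace each arc of the $\ep$-color by a path through one of its two new crossings. The result is a one-sided simple closed curve $\ell_1$ which avoids the regions of the $\ep$-color and passes through $w/2$ crossings. If $E$ consists of all the other crossings of $D_1$, then $F_E$ lies in the disk $\rp{2}\setminus\ell_1$. So $E$ is local, and $\alpha_\ep(D_1)\le w/2$.
\end{proof}

\subsection{The local crossing number}\label{sec:beta}

In this subsection every component of $L$ is null homologous, and hence has two lifts to $S^3$. Let $L'$ consist of one lift of each component. The double cover of the interval bundle over $\rp{2}$ is a product bundle over $S^2$, so a diagram $D$ of $L$ determines an oriented diagram $D'\subset S^2$ of $L'$. If $\tau$ is the antipodal map, then the full preimage of $D$ is $D'\cup\tau D'$. Discarding crossings by passing to a lift is familiar from virtual knot theory; see \cite{Man}. We will show that the crossings which remain form a local set.

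Let $x\in\rp{2}\setminus D$ have lifts $p$ and $\tau p$. Define $e(x)\in\Z/2$ to be the number of intersections of $D'$ with a generic path from $p$ to $\tau p$. This does not depend on the path, as closed curves in $S^2$ meet an even number of times. When $x$ crosses an edge of $D$, exactly one of $p$ and $\tau p$ crosses $D'$. Thus $e$ is a checkerboard coloring of $D$. It should be compared with the coloring defined by linking numbers in \cite{Chen}.

\begin{lemma}\label{lem:odd}
The regions with $e=1$ have the $\ep_0$-color.
\end{lemma}

\begin{proof}
Let $s$ be the state which respects the orientation at every crossing, and let $\mu$ be the number of components of $L$. Then $a(s)-b(s)=\wri(D)$. Each oriented smoothing changes the number of components by one, so $|s|\equiv\mu+c(D)$ mod $2$. The exponents of $A$ which $s$ contributes to $J_L$ are therefore congruent mod $4$ to
\[
-2\wri(D)+2(|s|-1)\equiv2(\mu-1).
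\]
So $s$ contributes to $J_L^{\ep_0}$, which means that its non-orientable piece does not have the $\ep_0$-color. It is enough to show that $e(x)=0$ for a point $x$ of this piece lying away from the crossings.

Take a one-sided loop at $x$ disjoint from $s$, and lift it to a path $\gamma$ from $p$ to $\tau p$. The preimage of $s$ is homologous to $D'+\tau D'$ in $S^2\setminus\{p,\tau p\}$. Hence the integral intersection numbers satisfy
\[
\gamma\cdot D'+\gamma\cdot\tau D'=0.
\]
The map $\tau$ reverses the orientation of $S^2$, and $\gamma+\tau\gamma$ is a closed curve. It follows that
\[
\gamma\cdot\tau D'=-(\tau\gamma)\cdot D'=\gamma\cdot D'.
\]
Therefore $\gamma\cdot D'=0$, and $e(x)=0$.
\end{proof}

\begin{proposition}\label{prop:beta}
Let $E$ be the set of crossings of $D$ which are images of crossings of $D'$. Then $E$ is local for the $\ep_0$-color. In particular, $\beta_{\ep_0}(D)$ is defined and $\beta_{\ep_0}(D)\ge c(D')$.
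\end{proposition}

\begin{proof}
Each crossing in $E$ has two preimages. At one of them both strands belong to $D'$, and at the other both belong to $\tau D'$. In particular $|E|=c(D')$.

Suppose $F_E$ contains a one-sided loop. Base it at a point $x$ in a region of the $\ep_0$-color. After a homotopy, it meets $D$ only at crossings in $E$, passing each time from a corner to the opposite corner. Lift it to a path from $p$ to $\tau p$, and push this path slightly off the crossings. Near each of them it meets $D'$ either twice or not at all. Hence $e(x)=0$, which contradicts Lemma \ref{lem:odd}. So $E$ is local, and then so is the empty set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
Every diagram $D$ of $L$ gives a diagram $D'$ of $L'$, since isotopies lift to $S^3$. Proposition \ref{prop:beta} shows that $\beta_{\ep_0}(L)\ge c(L')$. If $L$ lies in a ball, take $L'$ to be its preimage in one lift of the ball. Then $L'$ is $L$ regarded as a link in $S^3$. A minimal diagram of $L'$, drawn in a disk in $\rp{2}$, is a diagram $D$ of $L$ with $\beta_{\ep_0}(D)\le c(D)=c(L')$.
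\end{proof}

\subsection{Some counterexamples}\label{sec:examples}

View $\rp{2}$ as a disk with antipodal boundary points identified. As in \cite{BS}, let $\Upsilon_n$, $n\ge1$, be the link whose diagram is a vertical column of $n$ half twists, with its four ends running to two antipodal pairs of boundary points. The diagram is alternating, and $\Upsilon_n$ is a knot when $n$ is even.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The parts of the disk to the left and to the right of the column form a single region. The Tait graph of this color has one vertex and $n$ one-sided loops. So the empty set is the only local set, and by \eqref{eq:circles} a set of $k\ge1$ crossings gives a state with $k$ circles. Up to exchanging $A$ and $A^{-1}$, the bracket is
\begin{equation}\label{eq:upsilon}
A^n+\sum_{k=1}^n\binom nkA^{n-2k}\delta^{k-1}
=A^n+A^{n-2}\sum_{j=0}^{n-1}(-A^{-4})^j.
\end{equation}
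Both parts of $J_{\Upsilon_n}$ are nonzero, so $\Upsilon_n$ is not local. We have $\br J_{\Upsilon_n}=n-\frac12$, while one part $J^\ep_{\Upsilon_n}$ is a monomial. For this $\ep$, the left side of \eqref{eq:C1} equals $n$. The boundary of the disk gives a one-sided curve which meets the diagram twice, so $w(\Upsilon_n)=2$. By Proposition \ref{prop:alpha}, $\alpha_\ep(\Upsilon_n)=1$. This proves (1).

For a local knot $K$, Theorem \ref{thm:A}(2) turns \eqref{eq:C2} into the inequality $\br J_K\ge c(K)$ for a knot in $S^3$. Murasugi and Thistlethwaite \cite{Mur,Thi} proved that $\br J_K<c(K)$ for every prime non-alternating knot. So all of these knots are counterexamples.

Kanenobu \cite{Kan} constructed infinitely many distinct knots $K_1,K_2,\dots$ in $S^3$ with the same Jones polynomial. Only finitely many knots have a given crossing number, so $\beta_\Re(K_i)=c(K_i)\to\infty$.

Finally, let $L_i=\Upsilon_2\#K_i$, where $K_i$ is tied in a small ball. The state sum gives $J_{L_i}=J_{\Upsilon_2}J_{K_i}$. This polynomial does not depend on $i$ and has two nonzero parts, so $L_i$ is a non-local knot. A lift of $\Upsilon_2$ has a diagram with at most two crossings, and is therefore unknotted. Hence a lift of $L_i$ is $K_i$, and $\beta_\Re(L_i)\ge c(K_i)\to\infty$.
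\end{proof}

\begin{remark}
The knot $8_{19}$ is already a counterexample to \eqref{eq:C2}: up to mirror image its Jones polynomial is $t^3+t^5-t^8$, while $\beta_\Re=8$. The links $\Upsilon_n$ also show that a reduced alternating diagram need not minimize $\alpha_\ep$. So $\alpha_\ep(D)$ cannot be replaced by $\alpha_\ep(L)$ in \eqref{eq:alt}.
\end{remark}

\section{Breadths of the two parts of the Jones polynomial}

In this section $D$ is a connected diagram of a non-local link $L$. Then all its regions are disks, and its Tait graphs are connected. We fix $\ep$, use the $\ep$-color, and write $G=G_\ep$. We identify crossings with edges of $G$, and sets of edges with spanning subgraphs.

\subsection{An upper bound}\label{sec:upper}

Let $v$ be the number of vertices of $G$. For a set $E$ of edges, let $r(E)=v-k(E)$ be its rank, and let $n(E)=|E|-r(E)$ be the dimension of its cycle space. Let $\alpha(E)$ be the least number of edges whose removal makes $E$ local, and put
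\[
\nu(E)=n(E)-\alpha(E).
\]

\begin{lemma}\label{lem:nullity}
Every local subset $E$ of a set $S$ satisfies $n(E)\le\nu(S)$. If $E$ is a local subset of the largest size, then $r(E)=r(S)$ and $n(E)=\nu(S)$.
\end{lemma}

\begin{proof}
Adding an edge between two different components creates no cycle. So $E$ extends to a local set $E_1\subset S$ with $r(E_1)=r(S)$ and $n(E_1)=n(E)$. Then
\[
n(E)=|E_1|-r(S)\le|S|-\alpha(S)-r(S)=\nu(S).
\]
If $E$ has the largest size, then $E_1=E$ and equality holds.
\end{proof}

Let $P$ be the set of crossings at which the $A$-smoothing joins the two corners of the $\ep$-color, and let $N$ be its complement. Thus $s_P$ is the all-$A$ state and $s_N$ is the all-$B$ state. Put
\[
d=r(P)+r(N)-(v-1).
\]
Since $P\cup N$ is connected, $d\ge0$.

\begin{proposition}\label{prop:upper}
We have $\br J_L^\ep\le c(D)-d-\alpha(P)-\alpha(N)$.
\end{proposition}

\begin{proof}
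Write $\kappa=|N|-|P|$. For every set $E$ we have
\[
a(s_E)-b(s_E)=\kappa+2|E\cap P|-2|E\cap N|,
\]
and \eqref{eq:circles} becomes
\begin{equation}\label{eq:circles2}
|s_E|=v-2r(E)+|E|-g(E).
\end{equation}
So the highest and the lowest exponents of $A$ which $s_E$ contributes to $\langle D\rangle$ are
\begin{align}
&\kappa+2(v-1)+4\big(|E\cap P|-r(E)\big)-2g(E),\label{eq:top}\\
&\kappa-2(v-1)-4\big(|E\cap N|-r(E)\big)+2g(E).\label{eq:bottom}
\end{align}
If $E$ is local, then $g(E)=0$, and Lemma \ref{lem:nullity} gives
\begin{equation}\label{eq:extremal}
|E\cap P|-r(E)\le n(E\cap P)\le\nu(P).
\end{equation}
The same holds with $N$ in place of $P$. Therefore
\[
\br J_L^\ep\le v-1+\nu(P)+\nu(N)=c(D)-d-\alpha(P)-\alpha(N).\qedhere
\]
\end{proof}

\subsection{Adequate diagrams}\label{sec:adequate}

To rule out cancellation we use spanning tree activities, as in \cite{Thi} and \cite{BS}. Order the edges of a graph, and let $T$ be a maximal forest. Let $I(T)$ be the set of edges of $T$ which are least in their fundamental cuts. Let $X(T)$ be the set of edges outside $T$ which are least in their fundamental cycles. By a theorem of Crapo \cite{Cra}, every set of edges has a unique expression
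\begin{equation}\label{eq:crapo}
E=(T\setminus I')\cup X',\qquad I'\subset I(T),\quad X'\subset X(T).
\end{equation}

\begin{lemma}\label{lem:sum}
Suppose the subgraph $S\subset G$ has no bridges. Then $\sum(-1)^{|E|}\ne0$, where the sum is over the local sets $E\subset S$ with $n(E)=\nu(S)$.
\end{lemma}

\begin{proof}
Let $E_0$ be a local subset of $S$ of the largest size, and let $T_0$ be a maximal forest of $E_0$. By Lemma \ref{lem:nullity}, $T_0$ is a maximal forest of $S$. Order $S$ so that the edges of $T_0$ come last.

Write $E\subset S$ as in \eqref{eq:crapo}. The fundamental cycle of an edge $x\in X(T)$ contains no edge $y\in I(T)$. Otherwise $x$ would lie in the fundamental cut of $y$, and each of the two edges would precede the other. So the fundamental cycles of the edges in $X'$ lie in $E$. As $E\subset T\cup X'$, they form a basis of the cycle space of $E$. Hence $n(E)=|X'|$, and $E$ is local if and only if $X'\subset X_0(T)$, where $X_0(T)$ consists of the edges of $X(T)$ with two-sided fundamental cycles.

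By Lemma \ref{lem:nullity}, $|X_0(T)|\le\nu(S)$. So the sets in our sum are those with $X'=X_0(T)$ and $|X_0(T)|=\nu(S)$. Summing over $I'$ gives zero unless $I(T)$ is empty. The sum is therefore
\[
(-1)^{r(S)+\nu(S)}\,\#\{T: I(T)=\emptyset,\ |X_0(T)|=\nu(S)\}.
\]
The forest $T_0$ is counted here. Each of its fundamental cuts contains an edge outside $T_0$, since $S$ has no bridges, so $I(T_0)=\emptyset$. Also $X_0(T_0)$ contains the $\nu(S)$ edges of $E_0\setminus T_0$.
\end{proof}

\begin{proposition}\label{prop:adequate}
If $D$ is adequate, then
\[
\br J_L^\ep=c(D)-d-\alpha(P)-\alpha(N),\qquad
\br J_L=c(D)-d-\tfrac12\big(g(P)+g(N)\big).
\]
\end{proposition}

\begin{proof}
We begin with two consequences of adequacy and \eqref{eq:circles2}.
\begin{enumerate}
\item The subgraph $P$ has no bridges. Removing a bridge would lower both the rank and the number of edges by one without changing $g$, and so would create a circle.
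\item If $x\in N$, then every cycle of $P\cup\{x\}$ through $x$ is one-sided. Indeed, if there is such a cycle, then $r(P\cup\{x\})=r(P)$. Since adding $x$ does not create a circle, we must have $g(P)=0$ and $g(P\cup\{x\})=1$. So some cycle through $x$ is one-sided. Any two cycles through $x$ differ by an element of the cycle space of $P$, and are therefore homologous mod $2$.
\end{enumerate}

Suppose $E$ is local and both inequalities in \eqref{eq:extremal} are equalities. Then $r(E)=r(E\cap P)$, so an edge $x\in E\cap N$ would lie on a cycle of $(E\cap P)\cup\{x\}$. By (2) this cycle would be one-sided, which is impossible. Hence the local sets attaining the bound in \eqref{eq:extremal} are exactly the local sets $E\subset P$ with $n(E)=\nu(P)$.

The term of such a set has leading coefficient $(-1)^{|s_E|-1}=(-1)^{v-1+|E|}$. By (1) and Lemma \ref{lem:sum}, these coefficients do not sum to zero. The same argument with $N$ in place of $P$ treats the lowest exponent. So equality holds in Proposition \ref{prop:upper}.

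For the second formula, note that changing an $A$-smoothing to a $B$-smoothing lowers $a-b$ by two and creates at most one circle. It therefore never raises the highest exponent of a state. By adequacy, the first such change made to $s_P$ lowers it strictly. So the highest exponent of $\langle D\rangle$ is \eqref{eq:top} with $E=P$. Likewise the lowest exponent is \eqref{eq:bottom} with $E=N$. Thus
\[
\br J_L=v-1+n(P)+n(N)-\tfrac12\big(g(P)+g(N)\big),
\]
and $v-1+n(P)+n(N)=c(D)-d$.
\end{proof}

If $D$ is alternating, then $P$ or $N$ is empty and $d=0$, so the first formula reduces to \eqref{eq:alt}.

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
By Proposition \ref{prop:adequate},
\[
\br J_L-\br J_L^\ep+\tfrac12=\alpha(P)+\alpha(N)+\tfrac12\big(1-g(P)-g(N)\big).
\]
A set of edges whose removal makes $G$ local does the same for the disjoint sets $P$ and $N$. So $\alpha(P)+\alpha(N)\le\alpha_\ep(D)$, which proves the inequality when $g(P)+g(N)\ge1$. If $g(P)=g(N)=0$, then the displayed expression equals $\frac12$, while $\alpha_\ep(D)\ge1$ by Proposition \ref{prop:alpha}.
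\end{proof}

\subsection{The sharp bound in terms of the local crossing number}\label{sec:sharp}

Let $G_1$ be obtained from $G$ by deleting all one-sided loops, and let $m$ be its number of edges.

\begin{lemma}\label{lem:half}
We have $m\le2\beta_\ep(D)$.
\end{lemma}

\begin{proof}
We use the standard averaging argument for large cuts. Choose a generic projective line, and for each edge $x$ let $z(x)\in\Z/2$ count its intersections with this line. A cycle is one-sided exactly when the sum of $z$ over its edges is $1$. Given a function $u$ from the vertices to $\Z/2$, let $E_u$ be the set of edges $x$ for which $z(x)$ is the sum of the values of $u$ at the two ends of $x$. Then $E_u$ is local. An edge with distinct ends lies in $E_u$ for half of the functions $u$, and a two-sided loop lies in all of them. So some $E_u$ has at least $m/2$ edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
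Choose $D$ with $\beta_\ep(D)=\beta_\ep(L)$, and call this number $\beta$. The diagram is connected because $L$ is non-split. Put $P_1=P\cap G_1$ and $N_1=N\cap G_1$. A one-sided loop lies in no local set, so Proposition \ref{prop:upper} reads
\[
\br J_L^\ep\le m-d-\alpha(P_1)-\alpha(N_1).
\]
If $G_1$ is local, then $m=\beta$, and $\br J_L^\ep\le\beta\le\max\{0,2\beta-1\}$.

Suppose $G_1$ is not local. If $d=0$, then $n(G_1)=n(P_1)+n(N_1)$, so the cycle space of $G_1$ is the direct sum of those of $P_1$ and $N_1$. One of these subgraphs then contains a one-sided cycle. So in all cases $d+\alpha(P_1)+\alpha(N_1)\ge1$, and Lemma \ref{lem:half} gives
\[
\br J_L^\ep\le m-1\le2\beta-1.
\]

It remains to prove sharpness. The two Tait graphs of the diagram of the knot $\Upsilon_2$ are a vertex with two one-sided loops and a one-sided cycle of length two. Their largest local sets have sizes $0$ and $1$. By \eqref{eq:upsilon}, the corresponding parts of $J_{\Upsilon_2}$ have breadths $0$ and $1$. Together with the bound just proved, this gives equality for $\beta=0$ and for $\beta=1$.

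For $h\ge2$, start with a one-sided cycle of length two in $\rp{2}$, and replace each of its edges by $h$ parallel edges. Let $D_h$ be the diagram with this Tait graph for which $P$ is one parallel family and $N$ is the other. Let $M_h$ be its link, and let $\ep$ correspond to this graph. The local sets are the subsets of $P$ and the subsets of $N$, so $\beta_\ep(D_h)=h$.

By \eqref{eq:circles2}, the states with one circle come from the $2h$ sets with one edge, and from the $h^2$ sets with one edge in each family. Substitute a primitive eighth root of unity for $A$, so that $\delta=0$. The local sets then contribute $h(A^2+A^{-2})=0$ to the bracket, and the other sets contribute $h^2$. The bracket of a split link is divisible by $\delta$, so $M_h$ is non-split. This computation also shows that the part of $J_{M_h}$ other than $J^\ep_{M_h}$ is nonzero.

As a Laurent polynomial, the contribution of the local sets is
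\[
\delta+\sum_{k=1}^h\binom hk\big(A^{2k}+A^{-2k}\big)\delta^{k-1}.
\]
Since $h\ge2$, its extreme exponents are $\pm(4h-2)$. Hence $M_h$ is not local, and $\br J^\ep_{M_h}=2h-1$. The bound forces $\beta_\ep(M_h)=h$, so equality holds.
\end{proof}

\begin{remark}
Boyle and Spyropoulos note that they know of no relation between $\alpha_\ep$ and $\beta_\ep$. The results above give one. If $L$ is non-split and non-local, and $\alpha_\ep(L)=a\ge2$, then
\[
\beta_\ep(L)\ge\tfrac12\,a(2a-1).
\]
To see this, we use a theorem of Lins \cite{Lins}: if a graph with even degrees is cellularly embedded in $\rp{2}$, and every one-sided simple closed curve avoiding its vertices meets it at least $w$ times, then it has $w$ edge-disjoint one-sided cycles. By Proposition \ref{prop:alpha}, this applies with $w=2a$ to the underlying four-valent graph of any diagram $D$ of $L$. Any two of these cycles share a vertex, and each vertex lies on at most two of them. So $c(D)\ge a(2a-1)$. A one-sided loop in a Tait graph would give $w(L)\le2$, so $m=c(D)$, and the inequality follows from Lemma \ref{lem:half}.
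\end{remark}

\end{document}
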